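\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sph}[2]{\begin{scope}[shift={(#1,0)}]
\draw (0,0) circle (0.55);
\draw[dashed] (0,0) ellipse (0.55 and 0.18);
\draw[->] (0,0)--(0.7,0) node[below,font=\scriptsize]{$x_{#2}$};
\draw[->] (0,0)--(0.45,0.45) node[above,font=\scriptsize]{$y_{#2}$};
\draw[->] (0,0)--(0,0.8) node[above,font=\scriptsize]{$z_{#2}$};
\end{scope}}

\begin{document}
\sloppy

\title{Entanglement on $n$ Bloch Spheres:\\ Arrows, Alignments and Local Symmetries of Arbitrary States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

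\begin{abstract}
In this paper we extend the two Bloch Sphere representation of two-qubit stabilizer states, due to Filatov and Auzinsh, to all pure and mixed states of $n$ qubits. We show that its two ingredients, an arrow on one sphere and an alignment between two spheres, suffice for every state once numerical labels are added. They can be found exactly, by a rule that commutes with local rotations, in time polynomial in the size of the density matrix. We then use the pictures to decide local unitary equivalence of arbitrary $n$-qubit states, and to compute their full local symmetry groups, in deterministic time $2^{O(n)}$. The best earlier worst-case bound known to us is $n^{O(n)}$.
\end{abstract}

\section{Introduction}

The Bloch Sphere \cite{Bloch} turns the state of a qubit into an arrow and its unitaries into rotations. For several qubits one would like to keep one sphere per qubit. The obstacle is that an entangled qubit may have no arrow at all.

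Many ways around this obstacle have been proposed. They include Hopf fibrations \cite{Mosseri}, the singular axes of the two-qubit correlation matrix \cite{Gamel}, expansions in spherical tensors \cite{Garon}, and, recently, additional planes or spheres that carry the entanglement \cite{Shoji,Pinero}. Filatov and Auzinsh \cite{FA1,FA2} draw a separable pair of qubits by two arrows and a maximally entangled pair by the relative alignment of two sets of axes. In \cite{FA2} they derive these pictures for the 60 two-qubit stabilizer states and read from them the rotations that fix each state.

To do the same for a general state one has to find its axes, and this is the central difficulty in testing local unitary (LU) equivalence. Kraus \cite{Kraus} solved the equivalence problem for pure states by fixing axes until only phase gates remain. When marginals are maximally mixed, some unitaries may stay in her equations as unknowns. Further criteria and complete sets of invariants appear in \cite{Li,Martins,Turner,Chu,Shen}, but we know of no worst-case bound for them that is polynomial in the dimension $N=2^n$. The general bound comes from real algebraic geometry \cite{BPR}: equivalence is one equation of degree $O(n)$ in $4n$ real unknowns, which costs $n^{O(n)}=N^{O(\log\log N)}$. For stabilizer states and codes given by their generators, time polynomial in $n$ has recently been reached \cite{Zhang,Wang}, following \cite{CP}. Those algorithms are faster than ours on that class and do not apply outside it.

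We give a representation by arrows and alignments for every $n$-qubit density matrix, and compute it in time $N^{O(1)}$ (Theorem~\ref{thm:draw}). It decides LU equivalence and yields all local symmetries, discrete ones included, within the same bound (Theorem~\ref{thm:lu}). No genericity is assumed. The key step shows that any correlation among many spheres can be shrunk, by repeated halving, to a few arrows on one sphere or an alignment of two.

Several ingredients come from earlier work. The splitting of continuous local symmetries into blocks of jointly rotating qubits and an abelian part is due to Walck and Lyons \cite{WL,LW}. Contractions of two copies of a state, and the final reduction to phase gates, appear in \cite{Kraus}. We solve the phase problem by the method of \cite{BDMWW}. Branching over a short canonical list is a standard device in graph isomorphism. The contribution here is the extraction of the arrows and alignments, with control of its exact cost.

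Chapter 2 collects the background. Chapter 3 defines the drawings and relates them to the density matrix. Chapter 4 constructs them, passing from one sphere to two and then to many. Chapter 5 treats equivalence, symmetries and examples, and Chapter 6 concludes.

\section{Multi-Qubit States and Rotation Groups}

A point of a Bloch Sphere is a line $[u]$ in $\C^2$, with $\ket{\uparrow}=\ket0$ at the north pole $\hat z$. A rotation is a $2\times2$ matrix $U$, taken up to a scalar, for which $U^\dagger U$ is a nonzero scalar. The group $G=\SO^n$ acts on density matrices by $g\cdot\rho=g\rho g^{-1}$, where $g$ is read as a tensor product. States in the same orbit are \emph{LU equivalent}. The group
\[
\Gamma(\rho)=\{g\in G:\ g\cdot\rho=\rho\}
\]
will play the part that the stabilizer group plays in \cite{FA2}.

For even $d$, let $W_d$ be the space of homogeneous polynomials, or \emph{forms}, of degree $d$ in $u=(u_0,u_1)$. A rotation normalized to determinant one acts by $f(u)\mapsto f(U^{-1}u)$. This is the representation of spin $d/2$, and the zeros of $f$ are its Majorana stars \cite{Majorana}. In the invariant inner product the monomials $u_0^au_1^b$ are orthogonal with squared norm $a!\,b!$.

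The Clebsch--Gordan rule is realized by transvectants, which have integer matrices \cite{Olver}. Using them, we fix isomorphisms that commute with rotations:
\begin{align}
\End(W_d)&\cong W_0\oplus W_2\oplus\dots\oplus W_{2d},\label{eq:cg1}\\
\End\big((\C^2)^{\otimes s}\big)&\cong\bigoplus_\mu W_{d(\mu)},\qquad d(\mu)\le 2s\text{ even}.\label{eq:cg2}
\end{align}
In \eqref{eq:cg1} the summand $W_0$ consists of the scalar operators. In \eqref{eq:cg2} all $s$ qubits undergo the same rotation. Both matrices are rational, and after clearing a common denominator their entries have $d^{O(1)}$ and $s^{O(1)}$ bits respectively.

A \emph{tensor} is a nonzero element $T\in\bigotimes_{c\in L}W_{d_c}$, taken up to a scalar. Here $L$ is a nonempty ordered set of \emph{legs}, each with its own sphere, and all $d_c\ge2$. For $E\subseteq L$ we write $\dim E=\prod_{c\in E}(d_c+1)$. A construction is \emph{covariant} if rotating each leg $c$ of the input by $U_c$ rotates the output in the same way. In particular, a rotation $M$ \emph{from} leg $c$ \emph{to} leg $c'$ must become $U_{c'}MU_c^{-1}$.

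Our constructions make sense for all complex inputs. Running times count bit operations, for density matrices whose entries lie in $\Q(i)$ and have at most $\ell$ bits. To bound the numbers that arise we use the absolute logarithmic Weil height $h$. Vectors and polynomials are regarded as projective points, and a number $z$ as the point $(z,1)$. We need the following standard facts \cite[Ch.~1]{BG}.
\begin{itemize}
\item[(H1)] Suppose that the coordinates of $y\ne0$ are integer polynomials in vectors $x_1,\dots,x_r$, homogeneous of degree $\delta_j$ in $x_j$, and that the absolute values of the coefficients of each sum to at most $C$. Then $h(y)\le\sum_j\delta_jh(x_j)+\log C$. Complex conjugation preserves height.
\item[(H2)] A factor of a polynomial $f$ has height at most $h(f)+O(\deg f)$, for a bounded number of variables.
\item[(H3)] An arithmetic formula with $m$ leaves, each of height at most $\eta$, has a value of height at most $m(\eta+1)$.
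\end{itemize}
A number field $K\subset\C$ of degree $D$, generated by numbers of height at most $\eta$, is stored through a primitive element that is a small integer combination of the generators. Elements of height at most $\eta$ then occupy $(D+\eta)^{O(1)}$ bits. Arithmetic, linear algebra, polynomial gcds and factorization in a bounded number of variables, and adjoining a specified complex root all take polynomial time; see \cite{Lenstra} and the references there.

\section{Connecting drawings and density matrix}

In the picture of $\ket{\uparrow\uparrow}$ in \cite{FA2}, each sphere may be turned about its own arrow. In the picture of the singlet, both spheres may be turned together in any way. We allow both kinds of freedom in one picture.

A \emph{layout} $\pi$ divides the qubits into a set $P$ of \emph{pinned} spheres and a number of nonempty \emph{blocks}. Let $H_\pi\subseteq G$ be the group that rotates each pinned sphere independently about $\hat z$ and applies one common rotation to each block. A \emph{sketch} is a layout together with a coset $FH_\pi$, where $F=(F_1,\dots,F_n)\in G$. The coset records exactly two kinds of data:
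\begin{itemize}
\item an \emph{arrow} $F_i\hat z$ for every pinned sphere $i$;
\item an \emph{alignment} $F_iF_j^{-1}$ for every two spheres $i,j$ in one block.
\end{itemize}
On paper we draw the axes of sphere $i$ along $F_i^{-1}\hat x$, $F_i^{-1}\hat y$, $F_i^{-1}\hat z$, so that all arrows point upwards. An element $g\in G$ acts by $F\mapsto gF$. A single-qubit gate therefore turns the axes of one sphere only.

Put $\rho_F=F^{-1}\cdot\rho$. Expand it in the matrix units $\ket x\!\bra y$, $x,y\in\{0,1\}^P$, on the pinned qubits, and apply \eqref{eq:cg2} on each block. This splits $\rho_F$ into components
\begin{equation}\label{eq:comp}
T_\lambda\in\bigotimes_B W_{d(\mu_B)},\qquad \lambda=\big(x,y,(\mu_B)_B\big).
\end{equation}
Replacing $F$ by $Ft$ with $t\in H_\pi$ multiplies $T_\lambda$ by a phase and rotates its factor $B$ by $t_B^{-1}$.

We call the sketch a \emph{drawing of $\rho$} if $T_\lambda=0$ whenever some $d(\mu_B)>0$. Equivalently, $\rho_F$ is invariant under the common rotations of every block. The remaining components are numbers $\alpha_\lambda$, the \emph{labels} of the drawing, and
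\begin{equation}\label{eq:rho}
\rho=F\Big(\sum_\lambda\alpha_\lambda\,\ket x\!\bra y\otimes\bigotimes_B I_{\mu_B}\Big)F^{-1}.
\end{equation}
Here the $I_\mu$ form the basis of invariant operators given by the summands $W_0$ of \eqref{eq:cg2}. Equation \eqref{eq:rho} replaces the sum over the stabilizer group used in \cite{FA2}. Labels cannot be avoided in general, since states have $4^n-1$ parameters and the axes only $3n$.

Pinning every sphere in an arbitrary direction gives a drawing, but one that says nothing about $\rho$. What we need is a short list of drawings that turns with the state.

\section{Connecting density matrix to graphical representation}

We first extract arrows from a tensor with one leg, and then alignments from a tensor with two. All other tensors are reduced to these cases.

\subsection{One sphere: arrows}

The stars of a form are natural candidates for an arrow. However, there may be many of them, and choosing one on every sphere would cost too much, both in the number of choices and in the degree of the number field. Twelve candidates always suffice.

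\begin{lemma}\label{lem:one}
A nonzero form $f$ of degree $e\ge2$ covariantly determines a nonempty set $A(f)$ of at most $12$ points. If $f$ has coefficients in a number field $K$, these points have degree at most $12$ over $K$ and height at most $e^{O(1)}(h(f)+1)$, and they can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $R$ be the set of distinct zeros of $f$. If $|R|\le12$, take $A(f)=R$. Otherwise let $\Phi$ be the group of M\"obius maps preserving $R$. It acts faithfully on $R$, so it is finite.

Suppose $\Phi\neq1$. Let $A(f)$ consist of the fixed points of the elements of largest order in $\Phi$. Every finite M\"obius group is conjugate to a rotation group. The number of points is therefore $2$ for a cyclic group, $6$ for the Klein four-group, $2$ for the larger dihedral groups, and $8$, $6$, $12$ for the tetrahedral, octahedral and icosahedral groups.

Suppose $\Phi=1$. For an ordered triple $\tau=(\tau_1,\tau_2,\tau_3)$ of distinct points of $R$, let $g_\tau$ be the M\"obius map sending $\tau$ to $(\infty,0,1)$, and put
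\[
J_\tau(X)=\prod_{r\in R\setminus\{\tau_1\}}\big(X-g_\tau(r)\big).
\]
If $J_\tau=J_{\tau'}$, then $g_{\tau'}^{-1}g_\tau\in\Phi$, so $\tau=\tau'$. Let $m$ be the least nonnegative integer for which the numbers $c_\tau=J_\tau(m)$ are pairwise distinct. Counting the roots of the differences gives $m\le e^7$.

Let $Z_\tau$ be the matrix with eigenvalue $1$ on the line $\tau_1$ and $-1$ on the line $\tau_2$. Define
\[
S_j=\sum_\tau c_\tau^{\,j}Z_\tau,\qquad 0\le j<|R|(|R|-1)(|R|-2).
\]
The Vandermonde matrix $(c_\tau^{\,j})$ is invertible, so some $S_j$ is nonzero. The first such matrix is traceless and hence has one or two eigenlines. These form $A(f)$.

A rotation $U$ sends $R$ to $UR$, conjugates $\Phi$, and satisfies $J_{U\tau}=J_\tau$ and $Z_{U\tau}=UZ_\tau U^{-1}$. This proves covariance. The recipe also commutes with field automorphisms. Automorphisms fixing $K$ thus permute $A(f)$, which bounds the degrees.

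The points of $R$ have height $h(f)+O(e)$ by (H2). The entries of $S_j$, and those of the elements of $\Phi$, are formulas with $e^{O(1)}$ leaves in these points and in $m$. The points of $A(f)$ are then zeros of quadratic forms made from these entries, so (H2) and (H3) bound their heights.

The splitting field of $f$ is never needed. The polynomial $J_\tau$ comes from the squarefree part of $f$ by the substitution $g_\tau^{-1}$, so it has coefficients in $K(\tau)$. Each comparison of two triples, and each element of $\Phi$, involves at most six zeros, hence an extension of degree at most $e^6$. Finally, $S_j$ is a sum of traces from $K(\tau)$ to $K$, one for each Galois orbit of triples. All of this takes polynomial time.
\end{proof}

The number twelve is optimal, because the icosahedral group has no smaller orbit on the sphere.

\subsection{Two spheres: alignments}

A tensor in $W_d\otimes W_d$ is a polynomial $\varphi(u,v)$ of bidegree $(d,d)$. The correlation part of the singlet is $\det(u,v)^2$, which singles out no point on either sphere. Up to rotations and powers, this is the only such case.

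\begin{lemma}\label{lem:two}
A tensor $\varphi\in W_d\otimes W_d$ covariantly determines either a nonzero form of degree between $2$ and $2d^2$ on one leg, or a rotation from the first leg to the second. If $\varphi$ is defined over a number field $K$ closed under complex conjugation, so is the output. Its height is at most $d^{O(1)}(h(\varphi)+1)$, and it can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $\varphi_0$ be the product of the distinct irreducible factors of $\varphi$. It has bidegree $(a,a')$ with $1\le a,a'\le d$.

If $a'\ge2$, output the discriminant of $\varphi_0$ with respect to $v$. This is a form in $u$ of degree $2a(a'-1)$. It is nonzero, since by Gauss's lemma $\varphi_0$ has no repeated factor over $\C(u_0,u_1)$. If $a'=1$ and $a\ge2$, exchange the roles of the legs.

Otherwise $\varphi_0(u,v)=\det(v,Mu)$ for a unique matrix $M\ne0$. Rotating the legs by $U$ and $V$ replaces $M$ by a multiple of $VMU^{-1}$. If $M^\dagger M$ is scalar, output the rotation $M$. If not, output the nonzero quadratic form $\det(u,M^\dagger Mu)$.

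Each step is covariant. The polynomial $\varphi_0$ is obtained over $K$ by gcds, and (H2) bounds its height. The discriminant is a determinant of size $O(d)$, and (H1) bounds the heights of all three outputs.
\end{proof}

\subsection{Many spheres: halving}

A state may have no correlations at all on small sets of qubits, so its marginals cannot supply the inputs of Lemmas~\ref{lem:one} and~\ref{lem:two}. Instead we treat a correlation tensor as a pure state in its own right, and use the fact that a pure state cannot be maximally mixed on the larger side of a cut.

\begin{lemma}\label{lem:many}
Let $T$ be a tensor with $k\le n$ legs, all $d_c\le2n$, and $\dim L\le3^n$. Let $E\subset L$ satisfy $\dim E<\dim(L\setminus E)$. Then $T$ covariantly determines one of the following:
\begin{itemize}
\item[(a)] a leg $c\notin E$ and a nonempty set of at most $12$ points on its sphere;
\item[(b)] two distinct legs $c,c'\notin E$ and a rotation from one to the other.
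\end{itemize}
Suppose $T$ is defined over a number field $K$ closed under conjugation. Then the points in (a) have degree at most $12$ over $K$, and the rotation in (b) is defined over $K$. Their heights are at most
\begin{equation}\label{eq:height}
(k\delta)^{O(1)}\big(h(T)+n^{O(1)}\big),
\end{equation}
where $\delta=d_c$ in (a) and $\delta=\min(d_c,d_{c'})$ in (b). The running time is polynomial in $2^n$ and the size of the input.
\end{lemma}

\begin{proof}
The operator $\Tr_E\ket T\!\bra T$ is nonzero and has rank at most $\dim E$. It acts on a space of larger dimension, so it is not scalar. Decompose it by applying \eqref{eq:cg1} on each leg. Some component other than the one in $W_0\otimes\dots\otimes W_0$ is nonzero. Take the lexicographically first, and delete its legs of degree zero. We call this step \emph{reducing over $E$}. It is covariant, it leaves a nonempty set of legs outside $E$, and it at most doubles the degree of each leg.

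Reduce once over the given $E$. Then, while the number $k'$ of legs is at least three, reduce over the $\lceil k'/2\rceil-1$ legs of smallest degree, breaking ties by the order of the legs. This is allowed because the other legs are more numerous and have at least the same degrees. At most $\lfloor k'/2\rfloor+1$ legs survive, so $k'-2$ is at least halved. If two legs of unequal degree remain, reduce once more over the smaller one.

The total number $r$ of reductions satisfies $2^r\le8k$. We are left with one leg, or with two legs of equal degree, and a surviving leg $c$ has degree at most $8kd_c$. With one leg, apply Lemma~\ref{lem:one}. With two, apply Lemma~\ref{lem:two}, followed by Lemma~\ref{lem:one} if it returns a form. The degree entering these lemmas is at most $8k\delta$. With two legs this uses the equality of their degrees.

A reduction is bilinear in the tensor and its conjugate. All degrees are at most $16n^2$, so its coefficients can be taken to be integers of $n^{O(1)}$ bits. By (H1) it sends height $\eta$ to at most $2\eta+n^{O(1)}$. The final tensor thus has height at most $8k(h(T)+n^{O(1)})$, and the two lemmas give \eqref{eq:height}.

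It remains to check that the intermediate tensors are small. After $j\ge1$ reductions there are at most $2+k2^{1-j}$ legs, and leg $c$ has dimension at most $2^j(d_c+1)$. Since $j2^{1-j}\le1$, the total dimension is at most
\[
2^{\,j(2+k2^{1-j})}\dim L\le4^j2^k\dim L\le64n^2\,6^n.\qedhere
\]
\end{proof}

\subsection{Assembling the drawings}

We start from the sketch with no pinned spheres and $n$ blocks of one sphere each. Here $H_\pi=G$, so this sketch involves no choice. A sketch that is not yet a drawing of $\rho$ is replaced by its \emph{children}, produced by the following round. Blocks are ordered by their smallest qubit.

\begin{enumerate}
\item Take the lexicographically first nonzero component \eqref{eq:comp} having some $d(\mu_B)>0$. Regard it as a tensor $T$ whose legs $L$ are the blocks with $d_B=d(\mu_B)>0$. Note that $\dim L\le\prod_B(2|B|+1)\le3^n$. Put $E=\emptyset$.

\item While $\dim E<\dim(L\setminus E)$, apply Lemma~\ref{lem:many} to this same $T$ and the current $E$.
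\begin{itemize}
\item In case (a), record the set $A_B$ of points on the block $B$, and add $B$ to $E$.
\item In case (b), let $B$ be the block with fewer qubits, breaking ties by the order. Call the other block $B'$ its \emph{parent}. Record the rotation $M_B$ from $B'$ to $B$, inverting if necessary, and add $B$ to $E$.
\end{itemize}
A parent enters $E$ later than its child or never. The blocks therefore form a forest, in which each root either carries a set $A_B$ or lies outside $E$.

\item Choose one point $[u]$ from each set $A_B$. Every such choice gives one child. Define
\[
U_B=I\ \text{ if }B\notin E,\qquad
U_B=\begin{pmatrix}u_0&-\bar u_1\\u_1&\bar u_0\end{pmatrix}\ \text{ if $B$ carries }[u],
\]
and $U_B=M_BU_{B'}$ if $B$ has parent $B'$. Put $F_i'=F_iU_B$ for $i\in B$, and $F'_i=F_i$ for $i\in P$.

\item Pin all spheres of each tree whose root carries a point. Merge each other tree into one block. This gives the layout $\pi'$ and the child $F'H_{\pi'}$.
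\end{enumerate}

Every round lowers the number of blocks, and a sketch without blocks is a drawing. Each branch therefore ends in a drawing after at most $n$ rounds. Let $\D(\rho)$ be the set of drawings reached.

\begin{lemma}\label{lem:cov}
The set of children depends only on the coset $FH_\pi$. Moreover, $\D(g\cdot\rho)=g\D(\rho)$ for all $g\in G$.
\end{lemma}

\begin{proof}
Replace $F$ by $Ft$ with $t\in H_\pi$. The same component is selected, with its legs rotated by the $t_B^{-1}$. By covariance, step 2 produces the same forest. The sets $A_B$ become $t_B^{-1}A_B$, and the rotations $M_B$ become $t_B^{-1}M_Bt_{B'}$.

Choose corresponding points in step 3. By induction from the root, $U_B$ becomes $t_B^{-1}U_B\kappa$, where $\kappa$ depends only on the tree. If the root $B_0$ lies outside $E$, then $\kappa=t_{B_0}$. If it carries a point, then $\kappa$ fixes $\hat z$. Thus $F_i'$ becomes $F_i'\kappa$, and on previously pinned spheres it becomes $F_i't_i$. The coset $F'H_{\pi'}$ is unchanged.

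Replacing $(\rho,F)$ by $(g\cdot\rho,gF)$ leaves $\rho_F$ unchanged, so it replaces each $F'$ by $gF'$. The initial sketch is fixed by $g$, and the second claim follows by induction on the rounds.
\end{proof}

By \eqref{eq:height}, a round may multiply heights by a power of $n$. Over $n$ rounds this could give $n^{O(n)}$. The loop in step 2 prevents it, because an expensive round must also remove many blocks, or large ones.

\begin{lemma}\label{lem:size}
Along each branch, the matrices $F_i$ and $\rho_F$ are defined over a number field of degree at most $2\cdot144^n$ and have height at most $2^{O(n)}\ell$.
\end{lemma}

\begin{proof}
Start with $K=\Q(i)$, and write each chosen point as $(z,1)$ or $(1,0)$. Adjoining $z$ and $\bar z$ keeps $K$ closed under conjugation and multiplies its degree by at most $144$. Each chosen point pins a new sphere, so there are at most $n$ of them. Nothing else enlarges $K$.

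For a given round, with $E$ its final set and $k=|L|$, put
\[
Q=\prod_{B\in E}(2|B|+1)\ge3.
\]
The loop stops with $\dim(L\setminus E)\le\dim E\le Q$. Hence $k\le\dim L\le Q^2$. Also $\sum_{B\in E}|B|\le Q$, and in every use of Lemma~\ref{lem:many} we have $\delta\le d_B\le Q$, where $B$ is the block added to $E$.

Let $\eta=h(\rho_F)+n^{C}$ for a sufficiently large absolute constant $C$. By (H1) and \eqref{eq:height}, all points and all $M_B$ of the round have height at most $Q^{O(1)}\eta$. Each $U_B$ is a product of at most $|E|$ matrices built from them, so it obeys a bound of the same form. Writing inverses as adjugates, (H1) gives
\[
h(\rho_{F'})\le h(\rho_F)+\sum_{B\in E}2|B|\,h(U_B)+O(n).
\]
So the round multiplies $\eta$ by at most $Q^{O(1)}$, with an absolute constant in the exponent.

Now consider all blocks that enter $E$ along the branch and satisfy $2^j\le|B|<2^{j+1}$. After its round, such a block is either pinned or contained in a block of size at least $2|B|\ge2^{j+1}$. These blocks are therefore pairwise disjoint, and there are at most $n/2^j$ of them. It follows that
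\[
\sum_{\text{rounds}}\log_2Q\le\sum_{j\ge0}\frac{n}{2^j}\,(j+2)=6n.
\]
Thus $\eta$ grows by a factor $2^{O(n)}$ in total. Initially $h(\rho)=O(4^n\ell)$. Finally, each $F_i$ is a product of at most $n$ of the $U_B$.
\end{proof}

\subsection{Summary}

\begin{theorem}\label{thm:draw}
Every $n$-qubit density matrix $\rho$ has a nonempty set $\D(\rho)$ of drawings with the following properties.
\begin{itemize}
\item[(i)] Each drawing, with its labels, determines $\rho$ through \eqref{eq:rho}.
\item[(ii)] $\D(g\cdot\rho)=g\D(\rho)$ for every local rotation $g$.
\item[(iii)] All drawings in $\D(\rho)$ have the same layout and the same alignments. They differ only in their arrows, and there are at most $12^{|P|}$ of them.
\item[(iv)] For $\ell$-bit entries in $\Q(i)$, all drawings and labels can be computed exactly by a deterministic algorithm in $2^{O(n)}\ell^{O(1)}$ bit operations.
\end{itemize}
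\end{theorem}

\begin{proof}
Part (i) holds for any drawing, and (ii) is Lemma~\ref{lem:cov}.

By (ii), $\Gamma(\rho)$ permutes the finite set $\D(\rho)$. Its identity component $\Gamma^0$ therefore fixes every drawing. Let $S_\pi\subseteq H_\pi$ be the group of block rotations, a product of copies of $\SO$. For each drawing in $\D(\rho)$ we get
\begin{equation}\label{eq:sandwich}
FS_\pi F^{-1}\subseteq\Gamma^0\subseteq FH_\pi F^{-1}.
\end{equation}
Both $S_\pi$ and $H_\pi$ have commutator subgroup $S_\pi$. Hence $FS_\pi F^{-1}$ is the commutator subgroup of $\Gamma^0$, and it depends only on $\rho$. The supports of its simple factors are the blocks. The factor on $B$ is $\{(F_iRF_i^{-1})_{i\in B}:R\in\SO\}$, and it determines each $F_iF_j^{-1}$ because $\SO$ has trivial centre.

A round with $r$ sets $A_B$ has at most $12^r$ children and pins at least $r$ new spheres. By induction from the ends of the branches, a sketch with $q$ pinned spheres leads to at most $12^{|P|-q}$ branches. This proves (iii).

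In particular there are at most $n12^n$ rounds in all. Each uses Lemma~\ref{lem:many} at most $n$ times, together with linear algebra in dimension $2^{O(n)}$. By Lemma~\ref{lem:size}, all numbers involved have $2^{O(n)}\ell^{O(1)}$ bits. This proves (iv).
\end{proof}

\section{Rotations, Applications and Insights}

Once the drawings are known, only one angle per pinned sphere is left to find. The rotations $\operatorname{diag}(1,e^{i\theta_j})$, $j\in P$, multiply the label $\alpha_\lambda$ by $e^{iw_\lambda\cdot\theta}$, where
\[
w_\lambda=x-y\in\{0,\pm1\}^P.
\]
Let $\Lambda\subseteq\Z^P$ be the lattice generated by the $w_\lambda$ with $\alpha_\lambda\ne0$. We use two published algorithms. Hermite and Smith normal forms of integer matrices, with their transformation matrices, can be computed in polynomial time \cite{KB}. Given a number field, nonzero elements $\gamma_j$ of it, and integers $m_j$ written in binary, one can decide in polynomial time whether $\prod_j\gamma_j^{m_j}=1$ \cite{Ge}.

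\begin{theorem}\label{thm:lu}
Let $\rho$ and $\sigma$ be $n$-qubit density matrices with $\ell$-bit entries in $\Q(i)$. In $2^{O(n)}\ell^{O(1)}$ bit operations a deterministic algorithm decides whether they are LU equivalent, and finds the set of all $g$ with $g\cdot\rho=\sigma$. This set is returned as a union of at most $12^{|P|}$ explicit cosets of the group
\begin{equation}\label{eq:sym}
F\Big(\{\theta:\ w\cdot\theta\in2\pi\Z\ \text{for all }w\in\Lambda\}\times\prod_B\SO\Big)F^{-1},
\end{equation}
where $F$, $P$, $\Lambda$ and the blocks belong to one drawing in $\D(\rho)$. Taking $\sigma=\rho$ gives the full symmetry group $\Gamma(\rho)$.
\end{theorem}

\begin{proof}
Fix one drawing $FH_\pi$ in $\D(\rho)$. If $g\cdot\rho=\sigma$, then $gFH_\pi$ is one of the drawings $F'H_\pi$ in $\D(\sigma)$. So $g=F'tF^{-1}$ with $t\in H_\pi$ and $t\cdot\rho_F=\sigma_{F'}$. Conversely, every such $t$ gives a solution $g$. If the layouts differ, there is no solution. Otherwise we treat each of the at most $12^{|P|}$ drawings of $\sigma$ in turn.

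Let $\beta_\lambda$ be the labels of $\sigma_{F'}$. The block rotations in $t$ act trivially, so the condition on $t$ is
\begin{equation}\label{eq:phase}
e^{iw_\lambda\cdot\theta}\alpha_\lambda=\beta_\lambda\quad\text{for all }\lambda.
\end{equation}
First test that $|\alpha_\lambda|^2=|\beta_\lambda|^2$ for all $\lambda$. For the nonzero labels put $\gamma_\lambda=\beta_\lambda/\alpha_\lambda$. A necessary condition for \eqref{eq:phase} is that $\prod_\lambda\gamma_\lambda^{m_\lambda}=1$ for every integer relation $\sum_\lambda m_\lambda w_\lambda=0$. It is enough to check a basis of the relations. We find one by \cite{KB} and check it by \cite{Ge}, in the field generated by the two drawings. By Lemma~\ref{lem:size} that field has degree $2^{O(n)}$.

The condition is also sufficient. If it holds, $w_\lambda\mapsto\gamma_\lambda$ extends to a character of $\Lambda$. Compute a basis $w'_j=\sum_\lambda m_{j\lambda}w_\lambda$ of $\Lambda$, and solve the independent real linear equations
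\[
w_j'\cdot\theta=\sum_\lambda m_{j\lambda}\arg\gamma_\lambda.
\]
The character $w\mapsto e^{iw\cdot\theta}$ agrees with the previous one on a basis, so \eqref{eq:phase} holds. The angles are thus given exactly, as rational combinations of arguments of algebraic numbers. The other solutions for this drawing differ from this one by the elements of \eqref{eq:sym}.
\end{proof}

The theorem applies to normalized projectors, so it finds all products of single-qubit gates that preserve a quantum code, whether or not it is a stabilizer code. Applied to Choi states, it decides whether two multi-qubit gates or channels agree up to single-qubit gates before and after.

Let us now look at some drawings. By \eqref{eq:sandwich}, the blocks can be read from $\Gamma^0$, and every arrow is fixed by $\Gamma^0$.

For a pure product state of two qubits, both spheres are pinned along their Bloch vectors, up to sign. For a maximally entangled state, $\Gamma^0\cong\SO$ and the two spheres form one block. Then $\rho_F$ is a pure state invariant under common rotations, so it is the singlet, and
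\[
\big\langle(a\cdot\vec\sigma)\otimes(b\cdot\vec\sigma)\big\rangle_\rho=-(F_1^{-1}a)\cdot(F_2^{-1}b).
\]
Absorbing the minus sign into the second set of axes makes that set left-handed and turns stabilizer elements into pairs of aligned axes. This recovers the $36+24$ pictures of \cite{FA2}.

For the GHZ state of $n\ge3$ qubits, the two-qubit marginals force every symmetry to preserve the $z$ axes. The group $\Gamma^0$ consists of the $z$ rotations with $\sum_j\theta_j\in2\pi\Z$. All spheres are therefore pinned along $\pm\hat z$, although no qubit has a Bloch vector (Figure~\ref{fig}, left). The symmetry $X^{\otimes n}$ reverses every arrow. This shows why $\D(\rho)$ must be a list: no covariant rule could select just one drawing.

The three-qubit state
\[
\rho_\chi=\tfrac18\big(I+\varepsilon\,\vec\sigma_1\cdot(\vec\sigma_2\times\vec\sigma_3)\big),\qquad0<\varepsilon\le\tfrac1{2\sqrt3},
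\]
has maximally mixed two-qubit marginals. It is invariant under common rotations, so no sphere is pinned. It is not invariant under all rotations of any one sphere, so the three spheres form a single block (Figure~\ref{fig}, right). Its pairwise alignments thus appear in the drawing even though no measurement on two qubits can detect them.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\sph{0}{1}\sph{1.7}{2}\sph{3.4}{3}
\foreach \p in {0,1.7,3.4}{\draw[orange,line width=0.8mm,-latex] (\p,0)--(\p,0.55);}
\node at (1.7,-1.15) {$\theta_1+\theta_2+\theta_3\in2\pi\Z$};
\sph{6.2}{1}\sph{7.9}{2}\sph{9.6}{3}
\foreach \p in {6.2,7.9,9.6}{\fill[orange] (\p,0) circle (0.07);}
\draw[rounded corners] (5.4,-0.75) rectangle (10.65,1.35);
\node at (8,-1.15) {any common rotation};
\end{tikzpicture}
\caption{Drawings of the GHZ state, with arrows taken along $+\hat z$ (left), and of $\rho_\chi$ (right). Below each are the continuous rotations that fix the state.}
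\label{fig}
\end{figure}

Finally, Theorem~\ref{thm:lu} bounds the number of discrete symmetries. The group \eqref{eq:sym} has as many connected components as $\Z^P/\Lambda$ has torsion elements. That number divides a nonzero minor of a matrix with entries $0,\pm1$, so Hadamard's inequality bounds it by $n^{n/2}$. Hence $\Gamma(\rho)$ has at most $12^nn^{n/2}$ components.

This is sharp up to the exponential factor. Let $n\ge2$ be a power of two, and write the rows of an $n\times n$ Hadamard matrix as $x_r-y_r$ with $x_r,y_r\in\{0,1\}^n$. For small $\varepsilon>0$ consider
\[
\rho=2^{-n}\Big(I+\varepsilon\sum_jZ_j+\varepsilon\sum_r\big(\ket{x_r}\!\bra{y_r}+\ket{y_r}\!\bra{x_r}\big)\Big).
\]
Its Bloch vectors force all symmetries to be $z$ rotations, and exactly $n^{n/2}$ of these fix it. Even a finite symmetry group can therefore be too large to list in time $2^{O(n)}$, which is why Theorem~\ref{thm:lu} returns cosets.

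\section{Conclusion}

We have shown that arrows and alignments, introduced for two qubits in \cite{FA1,FA2}, give labelled drawings of every state of $n$ qubits on $n$ Bloch Spheres. The drawings turn with the state and determine its density matrix. They can be computed exactly in time polynomial in the size of that matrix. LU equivalence of arbitrary multi-qubit states, and the computation of their local symmetry groups, therefore take polynomial time as well.

The construction has limits. It produces a canonical list of drawings and does not give a single normal form. It relies on exact tests for zero and jumps when the symmetry of the state changes, so it does not treat noisy data. We have also made no attempt to lower the degree of the polynomial running time.

The halving step uses only a count of dimensions, and is not specific to qubits. An extension to higher local dimension would need replacements for the two geometric steps, on one sphere and on two. We leave this open.

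\begin{thebibliography}{99}
\bibitem{Bloch} F. Bloch, Nuclear induction, Phys. Rev. 70, 460 (1946).
\bibitem{Mosseri} R. Mosseri and R. Dandoloff, Geometry of entangled states, Bloch spheres and Hopf fibrations, J. Phys. A 34, 10243 (2001).
\bibitem{Gamel} O. Gamel, Entangled Bloch spheres: Bloch matrix and two-qubit state space, Phys. Rev. A 93, 062320 (2016).
\bibitem{Garon} A. Garon, R. Zeier and S. J. Glaser, Visualizing operators of coupled spin systems, Phys. Rev. A 91, 042122 (2015).
\bibitem{Shoji} S. Shoji, Visualization of three-qubit pure states with separation of local and nonlocal degrees of freedom, arXiv:2603.07942 (2026).
\bibitem{Pinero} F. Pi\~nero et al., Extending the Bloch sphere model to an N-qubit system, arXiv:2607.04979 (2026).
\bibitem{FA1} S. Filatov and M. Auzinsh, Towards two Bloch sphere representation of pure two-qubit states and unitaries, Entropy 26, 280 (2024).
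\bibitem{FA2} S. Filatov and M. Auzinsh, Entanglement on two Bloch spheres: exploring two-qubit stabilizer group structure, arXiv:2406.05174 (2024).
\bibitem{Kraus} B. Kraus, Local unitary equivalence of multipartite pure states, Phys. Rev. Lett. 104, 020504 (2010); Local unitary equivalence and entanglement of multipartite pure states, arXiv:1005.5295 (2010).
\bibitem{Li} M. Li, T. Zhang, S.-M. Fei, X. Li-Jost and N. Jing, Local unitary equivalence of multi-qubit mixed quantum states, arXiv:1406.6171 (2014).
\bibitem{Martins} A. M. Martins, Necessary and sufficient conditions for local unitary equivalence of multi-qubit states, arXiv:1408.3840 (2014).
\bibitem{Turner} J. Turner and J. Morton, A complete set of invariants for LU-equivalence of density operators, SIGMA 13, 028 (2017).
\bibitem{Chu} Y. Chu, C. Cui, Y. Xie, M. Liu and S.-M. Fei, Identifying local unitary equivalence based on reduction of quantum states, arXiv:2607.20266 (2026).
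\bibitem{Shen} Y. Shen, L. Chen and S.-M. Fei, Characterizing local unitary equivalence of multipartite states by local unitary Bargmann invariants, arXiv:2609.22902 (2026).
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, Algorithms in Real Algebraic Geometry, 2nd ed., Springer (2006).
\bibitem{Zhang} Y. Zhang, Polynomial-time local-unitary equivalence of graph states, arXiv:2610.00527 (2026).
\bibitem{Wang} M. Wang, Local-unitary equivalence and CSS representatives of stabilizer codes, arXiv:2612.11944 (2026).
\bibitem{CP} N. Claudet and S. Perdrix, Deciding local unitary equivalence of graph states in quasi-polynomial time, arXiv:2502.06566 (2025).
\bibitem{WL} S. N. Walck and D. W. Lyons, Maximum stabilizer dimension for nonproduct states, arXiv:0706.1785 (2007).
\bibitem{LW} D. W. Lyons and S. N. Walck, Symmetric mixed states of $n$ qubits: local unitary stabilizers and entanglement classes, arXiv:1107.1372 (2011).
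\bibitem{BDMWW} P. B\"urgisser, M. L. Do\u{g}an, V. Makam, M. Walter and A. Wigderson, Polynomial time algorithms in invariant theory for torus actions, arXiv:2102.07727 (2021).
\bibitem{Majorana} E. Majorana, Atomi orientati in campo magnetico variabile, Nuovo Cim. 9, 43 (1932).
\bibitem{Olver} P. J. Olver, Classical Invariant Theory, Cambridge University Press (1999).
\bibitem{BG} E. Bombieri and W. Gubler, Heights in Diophantine Geometry, Cambridge University Press (2006).
\bibitem{Lenstra} H. W. Lenstra, Jr., Algorithms in algebraic number theory, Bull. Amer. Math. Soc. 26, 211 (1992).
\bibitem{KB} R. Kannan and A. Bachem, Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix, SIAM J. Comput. 8, 499 (1979).
\bibitem{Ge} G. Ge, Testing equalities of multiplicative representations in polynomial time, Proc. 34th IEEE Symposium on Foundations of Computer Science, 422 (1993).
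\end{thebibliography}

\end{document}
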